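\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\epsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\oF}{\overline F}
\newcommand{\og}{\overline g}
\newcommand{\ou}{\overline u}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp Conditions for Homogenization]{Sharp Conditions on the Domain for Homogenization of Fully Nonlinear Equations with Oscillating Dirichlet Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

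\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition on a $C^1$ domain for fully nonlinear uniformly elliptic equations with periodic Dirichlet data to homogenize, stably under perturbation of the domain. For each rational direction, the boundary points with that normal must form a null set for the Pucci operator. For arbitrary convex domains we characterize convergence without any perturbation. We also show that zero surface measure of the rational points is sufficient exactly when the effective homogeneous equation is linear. For every other operator, homogenization fails in some $C^\infty$ domain whose rational points have Hausdorff dimension less than $n-1$.
\end{abstract}

\section{Introduction}

Let $D\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain. We study the limit as $\e\to0$ of the viscosity solution of
\begin{equation}\label{P}\tag{$P_\e$}
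\begin{cases}
F(D^2u_\e,x/\e)=f(x,x/\e)&\text{in }D,\\
u_\e=g(x,x/\e)&\text{on }\partial D.
\end{cases}
\end{equation}
The functions $f(x,y)$ and $g(x,y)$ are bounded and uniformly continuous on $\R^n\times\R^n$, and $F,f,g$ are $\Z^n$-periodic in $y$. Let $\cS$ be the space of symmetric matrices and $\cM^\pm$ the Pucci operators with constants $0<\lambda\le\Lambda$. We assume:
\begin{enumerate}
\item[(F1)] $\cM^-(N)\le F(M+N,y)-F(M,y)\le\cM^+(N)$;
\item[(F2)] $F(tM,y)=tF(M,y)$ for $t>0$;
\item[(F3)] $|F(M,y)-F(M,z)|\le C|M||y-z|$.
\end{enumerate}
The last condition is the usual one that ensures the comparison principle.

By \cite{E}, every locally uniform limit of a subsequence of $u_\e$ solves
\begin{equation}\label{eff}
\oF_f(D^2u,x)=0\quad\text{in }D,
\end{equation}
where $\oF_f(M,x)$ is the unique constant for which $F(M+D^2v,y)-f(x,y)=\oF_f(M,x)$ has a periodic solution $v$. We write $\oF(M)$ when $f=0$. The question is whether the boundary data select a single limit.

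We call $x\in\partial D$ a \emph{$C^1$ point} with inner normal $\nu(x)$ if, for each $\eta>0$, $D$ coincides near $x$ with the epigraph in the direction $\nu(x)$ of an $\eta$-Lipschitz function. Such a point is \emph{rational} if $\nu(x)\in\R\Z^n$, and \emph{irrational} otherwise. We put $\Gamma_\xi=\{x:\nu(x)=\xi\}$. In Section \ref{s:half}, half-space correctors attach two numbers $\og_*(x)\le\og^*(x)$ to each $C^1$ point. At irrational points they have a common value $\og(x)$.

Lee and Yoo \cite{LY} proved convergence when the rational points are countable, under a further hypothesis which they verified for $(n-1)\lambda>\Lambda$. Feldman \cite{F} proved it in $C^2$ domains whose rational points have sufficiently small Hausdorff dimension. To state the exact condition we need two definitions.

\begin{definition}
A \emph{perturbation} of $D$ is a family $D_\e=\Phi_\e(D)$, where the $\Phi_\e$ are $C^1$ diffeomorphisms of $\R^n$ with $\|\Phi_\e-\mathrm{id}\|_{C^1}\to0$. \emph{Stable homogenization} holds if, for every perturbation, the solutions of \eqref{P} in $D_\e$ converge locally uniformly in $D$. This includes the case $D_\e=D$.
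\end{definition}

\begin{definition}
Let $G:\cS\to\R$ be positively homogeneous and uniformly elliptic, with any constants. A set $E\subset\partial D$ is \emph{$G$-null} if $v\le0$ for every bounded subsolution $v$ of $G(D^2v)=0$ in $D$ such that $\limsup_{x\to z}v(x)\le0$ for all $z\in\partial D\setminus E$. We say that $G$ \emph{dominates} $\oF$ if $G$ is convex and $G(M-N)\ge0$ whenever $\oF(M)\ge0\ge\oF(N)$.
\end{definition}

Thus $\cM^+$ dominates every $\oF$, and a convex $\oF$ dominates itself. A compact set $E\subset\partial D$ is \emph{porous} if there is $\kappa>0$ such that every small ball $B_r(z)$, $z\in E$, contains a point of $\partial D$ at distance at least $\kappa r$ from $E$.

\begin{theorem}\label{T1}
Let $D$ be a bounded Lipschitz domain and let $\Sigma$ be the set of boundary points that are not irrational. Suppose that $\Sigma$ is $G$-null for some $G$ dominating $\oF$. Then stable homogenization holds for all $f,g$. The limit is the unique bounded solution of \eqref{eff} that tends to $\og(z)$ at every irrational point $z$.

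The hypothesis holds for every $F$ if $\Sigma$ is covered by countably many compact porous sets.
\end{theorem}

In a $C^1$ domain, let $S[\varphi]$ solve \eqref{eff} with data $\varphi\in C(\partial D)$, and set
\[
\ou^+=\inf\{S[\varphi]:\varphi\ge\og^*\},\qquad \ou^-=\sup\{S[\varphi]:\varphi\le\og_*\}.
\]

\begin{theorem}\label{T2}
Let $D$ be a bounded $C^1$ domain.
\begin{enumerate}
\item For any $F,f,g$ and any perturbation, all subsequential limits of $u_\e$ lie between $\ou^-$ and $\ou^+$. Each of $\ou^\pm$ is the limit for some perturbation. Hence stable homogenization holds if and only if $\ou^+=\ou^-$.
\item Let $\oF$ be convex. Stable homogenization holds for all $f,g$ if and only if $\Gamma_\xi$ is $\oF$-null for every rational $\xi$. For concave $\oF$ the same is true with $-\oF(-M)$ in place of $\oF(M)$.
\item Stable homogenization holds for all $f,g$ and all $F$ with constants $\lambda,\Lambda$ if and only if $\Gamma_\xi$ is $\cM^+$-null for every rational $\xi$.
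\end{enumerate}
\end{theorem}

A \emph{facet} of a convex domain is a face of dimension $n-1$.

\begin{theorem}\label{T3}
Let $D$ be any bounded convex domain, and let $F$ satisfy (F1)--(F3). The solutions of \eqref{P} in $D$ converge locally uniformly for all $f,g$ if and only if every facet with rational normal lies in a hyperplane through the origin. If there are no such facets, then Theorem \ref{T1} applies.
\end{theorem}

It is natural to expect that zero surface measure of the rational points is enough. This turns out to characterize linear effective equations.

\begin{theorem}\label{T4}
Let $Z=\{M\in\cS:\oF(M)=0\}$.
\begin{enumerate}
\item If $Z$ is a hyperplane, then stable homogenization holds for all $f,g$ in a bounded $C^1$ domain if and only if the rational points have zero surface measure.
\item If $Z$ is not a hyperplane, there is a bounded $C^\infty$ domain $D$ whose rational points have Hausdorff dimension less than $n-1$, and in which $u_\e$ does not converge at some interior point. Here $D$ is not perturbed, $f=0$, and $g$ is one of the functions $\pm\cos2\pi y_n$.
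\end{enumerate}
\end{theorem}

\begin{remark}
Perturbations cannot be omitted from Theorem \ref{T2}: a rational facet through the origin is not null, yet by Theorem \ref{T3} it does not prevent convergence. Proposition \ref{baire} shows that the null condition is also sharp for fixed domains, in the sense that any compact non-null subset of a flat face produces a counterexample. For an individual $\oF$ that is neither convex nor concave, our exact criterion is Theorem \ref{T2}(1); we do not reduce it to a condition on the sets $\Gamma_\xi$ alone. We prove no rate of convergence.
\end{remark}

Section \ref{s:gen} collects facts on viscosity solutions. Sections \ref{s:half} and \ref{s:cor} treat the correctors and the boundary values of limits, and Section \ref{s:null} treats null sets. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{s:eff}. In Section \ref{s:mean} we show that only linear equations have a mean value property in a half-space, and we deduce Theorem \ref{T4} in Section \ref{s:last}.

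The closest earlier result is that of Feldman \cite{F}. He assumes that the rational points have dimension less than a constant $\beta_0>0$, which depends on $n,\lambda,\Lambda$ and an exterior cone; he also allows $F$ to depend on $x$. His uniqueness theorem shows that the sets $\Gamma_\xi$ are then $\cM^+$-null, so for \eqref{P} his result is contained in Theorem \ref{T1}. The idea of combining boundary values at irrational points with a comparison principle for partial data comes from \cite{F,LY}. The half-space theory of Section \ref{s:half} is essentially known \cite{BM,CKL,F,FK,LY}, and we include short proofs for continuous data. Feldman and Kim \cite{FK} studied the dependence on the phase at rational directions and showed that $\og$ can be discontinuous. For linear systems in divergence form see \cite{GM,Zh}.

Porosity was used as a criterion for null sets of quasilinear equations and doubling measures by Martio \cite{M} and Wu \cite{Wu}. The passage from a failure of the mean value property to a small non-null set, by lacunary sums, follows an idea of Wolff \cite{W} for the $p$-Laplacian; see also \cite{LMW}. Feldman \cite{F} observed that $\og$ need not be the average of $g$ for nonlinear operators. To our knowledge, the necessity statements, the treatment of arbitrary convex domains, and the rigidity in Proposition \ref{rigid} are new.

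\section{General Facts on Viscosity Solutions}\label{s:gen}

A subsolution of $G(D^2v)=0$ is an upper semicontinuous $v$ with $G(D^2v)\ge0$ in the viscosity sense. At a boundary point $z$, ``$v\le a$ at $z$'' means $\limsup_{x\to z}v(x)\le a$, and similarly for $\ge$ and $=$.

We use without comment the comparison principle, stability, and solvability with continuous data in bounded Lipschitz domains \cite{CIL,IL}. We also use the weak Harnack inequality, the strong maximum principle, and the interior $C^\alpha$ and $C^{1,\alpha}$ estimates \cite{CC}. In particular $|u_\e|\le\|g\|_\infty+C\|f\|_\infty$, and the family $u_\e$ is locally equicontinuous. By a \emph{limit} we mean a locally uniform limit along a sequence $\e\to0$.

The operators $\oF_f$ and $\oF$ satisfy (F1), and $\oF$ satisfies (F2). Moreover $|\oF_f-\oF|\le\|f\|_\infty$, and $\oF_f(M,x)$ is uniformly continuous in $x$, uniformly in $M$. These facts follow by comparison in the cell problem \cite{E}.

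\begin{lemma}\label{growth}
Let $\Omega$ be open, with $|B_\rho(z)\setminus\Omega|\ge\theta|B_\rho|$ for all $\rho\le r$. Let $v$ be bounded, with $\cM^+(D^2v)\ge-K$ in $\Omega\cap B_r(z)$ and $v\le0$ on $\partial\Omega\cap B_r(z)$. Then
\[
v(x)\le C\big(|x-z|/r\big)^\alpha\big(\sup v_++Kr^2\big)\quad\text{in }\Omega\cap B_r(z),
\]
where $C,\alpha>0$ depend only on $n,\lambda,\Lambda,\theta$.
\end{lemma}

This is the standard boundary estimate, obtained by iterating the weak Harnack inequality for $v_+$ extended by zero. Letting $r\to\infty$ gives the maximum principle for bounded subsolutions in open subsets of a Lipschitz epigraph.

In $\R^n_+=\{x_n>0\}$ we use the barrier
\begin{equation}\label{Psi}
\Psi(x)=|x|^{1/2}+K_0x_n^{1/2},\qquad K_0=2(n-1)\Lambda/\lambda .
\end{equation}
It satisfies $\cM^+(D^2\Psi)\le\frac12(n-1)\Lambda|x|^{-3/2}-\frac14\lambda K_0x_n^{-3/2}\le0$. Adding $\delta\Psi$ to a supersolution and letting $\delta\to0$ gives comparison for bounded sub- and supersolutions in a half-space. Existence there, for bounded continuous data, follows by exhaustion with half-balls.

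\begin{lemma}\label{diff}
Let $H,G:\cS\to\R$ be uniformly elliptic, with $G(M-N)\ge0$ whenever $H(M)\ge0\ge H(N)$. If $H(D^2u)\ge0\ge H(D^2v)$, then $G(D^2(u-v))\ge0$. Likewise, if $u$ is a subsolution and $v$ a supersolution of \eqref{eff}, then $\cM^+(D^2(u-v))\ge0$.
\end{lemma}

\begin{proof}
Let $u-v-\varphi$ have a strict local maximum at $x_0$. Doubling variables and applying \cite[Theorem 3.2]{CIL}, we obtain matrices with $H(X)\ge0\ge H(Y)$ and $X-Y\le D^2\varphi(x_0)+o(1)$. Hence $G(D^2\varphi(x_0))\ge0$. The second statement is proved in the same way, using the uniform continuity of $\oF_f$ in $x$.
\end{proof}

\section{Solutions on a Half-space}\label{s:half}

For $\psi\in C(\T^n)$, $\nu\in S^{n-1}$ and $s\in\R$, let $w_{\nu,s}$ be the bounded solution of
\[
F(D^2w,y)=0\ \text{ in }\{y\cdot\nu>s\},\qquad w=\psi\ \text{ on }\{y\cdot\nu=s\}.
\]

\begin{lemma}\label{stab}
Suppose that in $B_{R_j}$, $R_j\to\infty$, the domains $\Omega_j$ are uniformly Lipschitz epigraphs in the direction $\nu$, converging locally to $\{y\cdot\nu>s\}$. Let $U_j$ be uniformly bounded solutions of $F(D^2U_j,y)=o(1)$ in $\Omega_j\cap B_{R_j}$, whose boundary data converge locally uniformly to $\psi$. Then $U_j\to w_{\nu,s}$ locally uniformly.
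\end{lemma}

\begin{proof}
Subsequences converge by the interior estimate. By Lemma \ref{growth}, each limit attains the data $\psi$. Bounded solutions are unique.
\end{proof}

Set $W(y,t)=w_{\nu,y\cdot\nu}(y+t\nu)$ for $t>0$. This function is periodic in $y$. For fixed $t$ it is continuous in $(y,\nu,\psi)$, by Lemma \ref{stab}.

\begin{lemma}\label{tail}
There is a continuous function $m(s)=m(s;\nu,\psi)$ such that $W(y,t)\to m(y\cdot\nu)$ as $t\to\infty$, uniformly in $y$. Put $m^*=\max_sm$ and $m_*=\min_sm$.
\begin{enumerate}
\item If $\nu$ is irrational, then $m^*=m_*$. If $\nu=k/|k|$ with $k\in\Z^n$ primitive, then $m$ has period $1/|k|$ and $m^*-m_*\le\sigma(1/|k|)$. The modulus $\sigma$ depends only on $n,\lambda,\Lambda$, $\|\psi\|_\infty$ and the modulus of continuity of $\psi$.
\item The functions $m,m^*,m_*$ are $1$-Lipschitz in $\psi$ for the uniform norm. Also, $m^*$ is upper and $m_*$ is lower semicontinuous in $(\nu,\psi)$.
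\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{growth} and comparison give $|w_{\nu,s}-w_{\nu,s'}|\le\sigma(|s-s'|)$ on the common domain. Periodicity gives $w_{\nu,s}(\cdot+k)=w_{\nu,s-k\cdot\nu}$ for $k\in\Z^n$.

Fix $\delta>0$. The image of $\nu^\perp$ in $\T^n$ is totally bounded. So there is $L$ such that every $h\in\nu^\perp$ is within distance $L$ of some $k\in\Z^n$ with $|k\cdot\nu|\le\delta$. If $y\cdot\nu=s+t$ and $t$ is large, the interior estimate gives
\[
|w_{\nu,s}(y+h)-w_{\nu,s}(y)|\le C\|\psi\|_\infty(L/t)^\alpha+\sigma(\delta).
\]
Thus the oscillation on the level $s+t$ tends to zero, uniformly in $s$. By the maximum principle, all values above this level lie between the infimum and the supremum on it. This proves the convergence.

The limit has modulus $\sigma$ and is invariant under the group $\Z^n\cdot\nu$. This group is dense for irrational $\nu$, and equals $|k|^{-1}\Z$ for $\nu=k/|k|$ with $k$ primitive. This gives (1). Part (2) follows from comparison and the formulas $m^*=\inf_t\max_yW(y,t)$ and $m_*=\sup_t\min_yW(y,t)$.
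\end{proof}

\begin{definition}
At a $C^1$ point $x$, we set $\og^*(x)=m^*(\nu(x),g(x,\cdot))$ and $\og_*(x)=m_*(\nu(x),g(x,\cdot))$.
\end{definition}

\begin{lemma}\label{cos}
Let $\psi(y)=\cos(2\pi k\cdot y)$ with $k\in\Z^n\setminus\{0\}$. If $\nu$ is parallel to $k$, then $m(s)=\psi(s\nu)$. Otherwise $m^*\le1-c_0$, where $c_0=c_0(n,\lambda,\Lambda)>0$.
\end{lemma}

\begin{proof}
In the first case $w_{\nu,s}$ is constant. In the second, after a rigid motion and a dilation, $w_{\nu,s}$ is a subsolution for $\cM^+$ in $\R^n_+$ with data $\cos2\pi y_1$. The solution for $\cM^+$ with these data is periodic in the tangential variables. By the strong maximum principle it is at most $1-c_0$ on $\{y_n=1\}$, and hence on $\{y_n\ge1\}$.
\end{proof}

\section{Correctors and Boundary Values}\label{s:cor}

\begin{prop}\label{layer}
Let $u_j$ be uniformly bounded solutions of $(P_{\e_j})$ in domains $\Omega_j$. Let $x_j\in\Omega_j$, $x_j\to x_0$, and $d_j=\dist(x_j,\partial\Omega_j)$. Suppose that
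\[
\e_j/d_j\to0,\qquad d_j/r_j\to0,\qquad r_j\to0,
\]
and that in $B_{r_j}(x_j)$ the domain $\Omega_j$ is an epigraph in a fixed direction $\nu$, with Lipschitz constant tending to zero. Put
\[
I_j=\{m(z\cdot\nu/\e_j;\nu,g(x_0,\cdot)):z\in\partial\Omega_j\cap B_{r_j}(x_j)\}.
\]
Then $\inf I_j-o(1)\le u_j(x_j)\le\sup I_j+o(1)$.
\end{prop}

\begin{proof}
Take $\psi=g(x_0,\cdot)$. Fix $\delta>0$, and fix $t$ with $|W(y,t)-m(y\cdot\nu)|\le\delta$ for all $y$. Given any $z_j\in\partial\Omega_j\cap B_{3r_j/4}(x_j)$, write $z_j/\e_j=k_j+y_j$ with $k_j\in\Z^n$ and $y_j\in[0,1)^n$. Along any subsequence on which $y_j$ converges, Lemma \ref{stab} applies to $U_j(y)=u_j(\e_j(k_j+y))$. Therefore
\[
u_j(z_j+t\e_j\nu)-W(z_j/\e_j,t)\to0 .
\]
Since the $z_j$ are arbitrary, for large $j$ we have $u_j\le\sup I_j+2\delta$ on the part of the shifted graph $\partial\Omega_j+t\e_j\nu$ inside $B_{2r_j/3}(x_j)$.

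Apply Lemma \ref{growth} above this graph, with radius $r_j/2$ and center at the point of the graph nearest to $x_j$. We obtain $u_j(x_j)\le\sup I_j+2\delta+C(d_j/r_j)^\alpha$. The lower bound is symmetric.
\end{proof}

\begin{cor}\label{bv}
Let $x_0$ be a $C^1$ point of $\partial D$. Let $D_\e=\Phi_\e(D)$, where the diffeomorphisms $\Phi_\e$ tend to the identity uniformly, and in $C^1$ near $x_0$. Let $u_0$ be a limit of the solutions in $D_\e$.
\begin{enumerate}
\item $\og_*(x_0)\le u_0\le\og^*(x_0)$ at $x_0$.
\item Suppose that $D_\e=D=\{x\cdot\nu>a\}$ near $x_0$, and that $m(a/\e;\nu,g(x_0,\cdot))\to b$ along the sequence defining $u_0$. Then $u_0=b$ at $x_0$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $x_j\in D$ tend to $x_0$, and put $r_j=|x_j-x_0|^{1/2}$. Choose $\e_j$ from the given sequence so small that $|u_{\e_j}(x_j)-u_0(x_j)|\le1/j$ and $\e_j+\|\Phi_{\e_j}-\mathrm{id}\|_\infty\le\dist(x_j,\partial D)/j$. Now apply Proposition \ref{layer}.
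\end{proof}

\section{Null Sets}\label{s:null}

Let $S_G[\varphi]$ denote the solution of $G(D^2u)=0$ in $D$ with data $\varphi$. For compact $E\subset\partial D$ put
\[
\varphi_j=(1-j\dist(\cdot,E))_+,\qquad \omega_E=\lim_{j\to\infty}S_G[\varphi_j].
\]
This decreasing limit is a solution with $0\le\omega_E\le1$, and it vanishes at every point of $\partial D\setminus E$. By comparison:
\begin{itemize}
\item every subsolution $v\le1$ with $v\le0$ on $\partial D\setminus E$ satisfies $v\le\omega_E$;
\item every supersolution $U\ge0$ with $U\ge1$ on $E$ satisfies $U\ge\omega_E$.
\end{itemize}
So $E$ is $G$-null if and only if $\omega_E\equiv0$. Applying the first property to $\omega_E/\sup\omega_E$, we see that
\begin{equation}\label{01}
\sup_D\omega_E=1\quad\text{if $E$ is not $G$-null.}
\end{equation}

\begin{lemma}\label{union}
If $G$ is convex, a countable union of compact $G$-null sets $E_i$ is $G$-null.
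\end{lemma}

\begin{proof}
By Lemma \ref{diff}, $S_G[\varphi+\psi]-S_G[\psi]$ is a subsolution with data $\varphi$. Hence $S_G$ is subadditive.

Let $v\le1$ be a subsolution with $v\le0$ on $\partial D\setminus\bigcup E_i$. Fix $x_0\in D$ and $\delta>0$. Choose continuous $\psi_i\ge0$ with $\psi_i>1$ on $E_i$ and $S_G[\psi_i](x_0)\le2^{-i}\delta$. The set $\{z\in\partial D:\limsup_{x\to z}v(x)\ge\delta\}$ is compact, so it is covered by the open sets $\{\psi_i>1\}$, $1\le i\le N$, for some $N$. Thus $v(x_0)\le\delta+S_G[\sum_{i\le N}\psi_i](x_0)\le2\delta$.
\end{proof}

\begin{lemma}\label{comp}
Let $G$ dominate $\oF$ and let $E$ be $G$-null. Let $u$ be a bounded subsolution and $v$ a bounded supersolution of \eqref{eff}. If $u-v\le a$ on $\partial D\setminus E$, then $u-v\le a$ in $D$.
\end{lemma}

\begin{proof}
With $K=\|f\|_\infty/(2n\lambda)$, the function $u+K|x|^2$ is a subsolution for $\oF$, and $v-K|x|^2$ is a supersolution. Two applications of Lemma \ref{diff} show that
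\[
u-v-a+2K|x|^2-S_G[2K|x|^2]
\]
is a subsolution for $G$. It is nonpositive on $\partial D\setminus E$, and hence in $D$. So $u-v\le a$ at \emph{every} boundary point. Since $\cM^+(D^2(u-v))\ge0$, the maximum principle finishes the proof.
\end{proof}

\begin{lemma}\label{porous}
Let $\Omega$ be a Lipschitz epigraph, or a bounded Lipschitz domain with $r_0$ small compared with its charts. Let $E\subset\partial\Omega$ be closed. Suppose that for $z\in E$ and $\rho\le r\le r_0$, the ball $B_r(z)$ contains a point of $\partial\Omega$ at distance at least $\kappa r$ from $E$. If $v\le1$, $\cM^+(D^2v)\ge0$ in $\Omega$, and $v\le0$ on $\partial\Omega\setminus E$, then
\[
v\le C(\rho/r_0)^\beta\quad\text{on }\{\dist(\cdot,E)\ge r_0\}.
\]
Here $C,\beta>0$ depend only on $n,\lambda,\Lambda,\kappa$ and the Lipschitz constant. In particular, compact porous sets are null for every operator.
\end{lemma}

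\begin{proof}
Extend $v_+$ by zero to a subsolution in $\R^n\setminus E$, and let $M(r)$ be its supremum on $\{\dist(\cdot,E)\ge r\}$. Take $x\in\Omega$ with $\dist(x,E)=r\in[\rho,r_0]$. There is $z'\in\partial\Omega$ with $|x-z'|\le2r$ and $\dist(z',E)\ge\kappa r$. In a chart, join $x$ to $z'$ by moving up a distance $Cr$, then horizontally, then down. This path has length at most $Cr$ and stays at distance at least $4cr$ from $E$.

The function $M(cr)-v_+$ is a nonnegative supersolution in the $3cr$-neighborhood of the path. It equals $M(cr)$ on a fixed fraction of $B_{cr}(z')$. The weak Harnack inequality, along a chain of boundedly many balls, gives $v(x)\le(1-c')M(cr)$. By the maximum principle, $M(r)\le(1-c')M(cr)$. Iteration proves the estimate. For the last assertion let $\rho\to0$ and then $r_0\to0$.
\end{proof}

A compact subset of $\partial D$ is porous if its projection in a chart lies in a Lipschitz hypersurface of $\R^{n-1}$, that is, in a rotated Lipschitz graph. For $n=2$ a hypersurface means a point. By Lemmas \ref{union} and \ref{porous}, countable unions of such sets are $\cM^+$-null.

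\section{The Effective Solution}\label{s:eff}

\begin{proof}[Proof of Theorem \ref{T1}]
Every limit solves \eqref{eff} and, by Corollary \ref{bv}, equals $\og$ at each irrational point. By Lemma \ref{comp} there is at most one bounded solution with this property. Hence the whole family converges. The last assertion follows from Lemmas \ref{union} and \ref{porous} with $G=\cM^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Locally $D$ is the epigraph of a convex function. A point of differentiability is a $C^1$ point, because the subdifferential is continuous there. The points where a convex function on $\R^{n-1}$ is not differentiable are covered by countably many Lipschitz hypersurfaces \cite{Za}.

For rational $\xi$, the set $\Gamma_\xi$ lies in a face of $D$. A face that is not a facet lies in an affine subspace of dimension $n-2$. The relative boundary of a facet is covered, in charts, by finitely many Lipschitz hypersurfaces. Hence, outside an $\cM^+$-null set, every boundary point is either irrational or interior to a rational facet. If there are no rational facets, Theorem \ref{T1} applies.

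If all rational facets lie in hyperplanes through the origin, Corollary \ref{bv}(2) shows that every limit equals $m(0;\nu(x),g(x,\cdot))$ at their interior points $x$. So any two limits agree on the boundary outside a null set, and they coincide by Lemma \ref{comp}.

Conversely, let a facet lie in $\{k\cdot x=a\}$ with $k\in\Z^n$ and $a\ne0$. Take $g=\cos(2\pi k\cdot y)$. There are sequences $\e\to0$ on which $\cos(2\pi a/\e)=1$, and others on which it is $-1$. By Lemma \ref{cos} and Corollary \ref{bv}(2), the corresponding limits have different boundary values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
By Lemma \ref{tail}, $\og^*$ is upper semicontinuous on $\partial D$. So $\ou^+$ is the decreasing limit of $S[\varphi_j]$ for continuous $\varphi_j\downarrow\og^*$. It is a bounded solution of \eqref{eff}, and $\ou^+\le\og^*$ on $\partial D$. Corollary \ref{bv} and comparison show that every limit lies between $\ou^-$ and $\ou^+$. We show that $\ou^+$ is attained; the case of $\ou^-$ is symmetric.

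Fix $\delta\in(0,1/4)$. We construct diffeomorphisms with
\begin{equation}\label{goal}
\|\Phi_\e-\mathrm{id}\|_\infty\to0,\qquad \limsup_{\e\to0}\|\Phi_\e-\mathrm{id}\|_{C^1}\le\delta,
\end{equation}
such that every limit $u_0$ satisfies $u_0\ge\ou^+-2\delta$. Letting $\delta=\delta(\e)$ tend to zero sufficiently slowly then gives the required perturbation. We shall choose $\theta$ small in terms of $\delta$, and then $\eta$ small in terms of $\theta$ and $\delta$.

\emph{Step 1: patches.} By Lemma \ref{tail}(1), there are only finitely many directions $\xi$, all rational, such that $(m^*-m_*)(\xi,g(x,\cdot))>\delta$ for some $x\in\partial D$. The family $\{g(x,\cdot):x\in\partial D\}$ is compact in $C(\T^n)$. So by Lemma \ref{tail}(2), for each such $\xi$ and for small $\eta$,
\begin{equation}\label{usc}
m^*(\nu,g(x,\cdot))\le m^*(\xi,g(x,\cdot))+\delta\qquad\text{if }|\nu-\xi|\le\eta,\ x\in\partial D .
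\end{equation}

Tile $\xi^\perp$ by cubes of small side $\rho$. Each point of $\Gamma_\xi$ lies in the closure of a \emph{patch}
\[
P=\{x'+h(x')\xi:x'\in Q\}\subset\partial D,
\]
where $Q$ is an open cube of the tiling, $|\nabla h|\le\eta$, and $D$ lies locally above $P$. Two patches over the same cube coincide or have disjoint closures. For small $\eta$, patches belonging to different directions have disjoint closures. We obtain finitely many disjoint patches. Outside their closures, $\og_*\ge\og^*-\delta$.

\emph{Step 2: terraces.} Divide each $Q$ into cubes $q$ of side $\ell=\rho/\lceil\e^{-1/2}\rceil$ and center $c_q$. Put $x_q=c_q+h(c_q)\xi$. Since $m$ has period at most $1$, we can choose $a_q$ with
\[
|a_q-h(c_q)|\le\e,\qquad m(a_q/\e;\xi,g(x_q,\cdot))=m^*(\xi,g(x_q,\cdot)).
\]
Take $\chi_q\in C_c^\infty(q)$ with $0\le\chi_q\le1$ and $|\nabla\chi_q|\le C/(\theta\ell)$, equal to $1$ on the concentric cube of side $(1-\theta)\ell$. Call this smaller cube the \emph{core}. The function $b_\e=\sum_q\chi_q(a_q-h)$ satisfies
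\[
|b_\e|\le C\eta\ell+\e,\qquad|\nabla b_\e|\le C(\eta+\e/\ell)/\theta .
\]
In a thin tube over each patch set
\[
\Phi_\e(x)=x+\zeta\big(x\cdot\xi-h(x')\big)\,b_\e(x')\,\xi,
\]
and let $\Phi_\e$ be the identity elsewhere. Here $\zeta$ is a fixed cutoff with $\zeta(0)=1$. Its support is so small that the tubes are disjoint and each meets $\partial D$ only in its own patch. If $C\eta/\theta\le\delta$, then \eqref{goal} holds and $\Phi_\e$ is a diffeomorphism for small $\e$. The new boundary is the graph of $h+b_\e$, which is flat at height $a_q$ over each core.

\emph{Step 3: values on a patch.} Let $x_0\in P$ and $b=m^*(\xi,g(x_0,\cdot))$. We claim that
\begin{equation}\label{claim}
\liminf u_\e(z_\e+\ell\xi)\ge b-\delta/2\quad\text{whenever }\e\to0,\ z_\e\in\partial D_\e,\ z_\e\to x_0 .
\end{equation}
Along a subsequence, $u_\e(z_\e+\ell y)$ converges to a bounded function $V$ with $\cM^-(D^2V)\le0$ in a $1$-Lipschitz epigraph $\Omega$, and the rescaled tilings converge to a tiling by unit cubes. Let $E$ be the part of $\partial\Omega$ that does not lie over the open limiting cores.

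We have $V=b$ on $\partial\Omega\setminus E$. Indeed, let $y_j\in\Omega$ tend to a point of that set. Choose $\e_j$ from the subsequence sufficiently small, as in Corollary \ref{bv}. Then Proposition \ref{layer} applies with $x_j=z_{\e_j}+\ell y_j$ and with $r_j$ a small fixed multiple of $\ell$, because $\e/\ell\to0$. The set $I_j$ is a single number, and it tends to $b$ because $x_q\to x_0$.

The set $E$ satisfies the hypothesis of Lemma \ref{porous} for $C\theta\le r\le1/2$, with $\kappa=\kappa(n)$. Thus $b-V(\xi)\le C\theta^\beta$, where $C,\beta$ do not depend on $\theta$ or $\eta$. We choose $\theta$ so that $C\theta^\beta\le\delta/2$, and \eqref{claim} follows.

By \eqref{claim}, $u_\e\ge b-\delta$ on the shifted graph $\partial D_\e+\ell\xi$ in a fixed neighborhood of $x_0$, for all small $\e$. Lemma \ref{growth} and \eqref{usc} give $u_0\ge b-\delta\ge\og^*(x_0)-2\delta$ at $x_0$.

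\emph{Step 4: conclusion.} At a point outside the closed patches, Corollary \ref{bv} gives $u_0\ge\og_*\ge\og^*-\delta$. Hence $\ou^+-u_0\le2\delta$ on $\partial D$, except on the edges of the patches. These form an $\cM^+$-null set, so $\ou^+-u_0\le2\delta$ in $D$ by Lemma \ref{comp}.

Finally, if $\ou^+\ne\ou^-$, alternating between the two extremal perturbations gives a perturbation for which $u_\e$ does not converge.
\end{proof}

\begin{lemma}\label{nec}
Let $D$ be $C^1$ and let $F$ satisfy (F1)--(F3). If $\Gamma_\xi$ is not $\oF$-null for some $\xi=k/|k|$, $k\in\Z^n$, then stable homogenization fails for $f=0$ and $g=\cos(2\pi k\cdot y)$.
\end{lemma}

\begin{proof}
By Lemma \ref{cos}, $\og_*\le1-c_0$ everywhere, so $\ou^-\le1-c_0$. On the other hand, $\og^*\ge-1$ everywhere and $\og^*=1$ on $\Gamma_\xi$. Thus $\ou^+\ge2\omega_{\Gamma_\xi}-1$, where $\omega$ is formed with $\oF$. By \eqref{01}, $\sup\ou^+=1$. So $\ou^+\ne\ou^-$.
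\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(2) and (3)]
The sets $\Gamma_\xi$ are compact. Sufficiency follows from Lemma \ref{union} and Theorem \ref{T1}, with $G=\oF$ in (2) and $G=\cM^+$ in (3). Necessity is Lemma \ref{nec}, applied with $F=\cM^+$ in (3). The concave case reduces to the convex one on replacing $u_\e$ by $-u_\e$ and $F(M,y)$ by $-F(-M,y)$.
\end{proof}

\section{The Mean Value Property}\label{s:mean}

For $M\in Z$ and $\psi\in C(\T^{n-1})$, let $v_{M,\psi}$ be the bounded solution of
\begin{equation}\label{vM}
\oF(M+D^2v)=0\ \text{ in }\R^n_+,\qquad v(\cdot,0)=\psi .
\end{equation}
Let $\mu(\psi)$ be the limit of $v_{0,\psi}$ as $x_n\to\infty$, which exists by Lemma \ref{tail}. Integrals with no stated domain are over one period.

\begin{prop}\label{rigid}
If $\mu(\psi)=\int\psi$ for all $\psi\in C^\infty(\T^{n-1})$, then $Z$ is a hyperplane.
\end{prop}

We use two boundary estimates of Silvestre and Sirakov \cite[Theorems 1.1 and 1.2]{SS}, neither of which requires convexity. The exponent $\alpha>0$ and the constants do not depend on $M$.

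\begin{enumerate}
\item[(a)] Let $\cM^+(D^2w)\ge0\ge\cM^-(D^2w)$ in a half-ball, with $C^{1,\gamma}$ data on the flat part. Then $w$ has a first order expansion at each point $z$ of the flat part of the concentric half-ball of half the radius, with error $O(|x-z|^{1+\alpha})$. The gradient and the error are controlled linearly by $\|w\|_\infty$ and the $C^{1,\gamma}$ norm of the data.
\item[(b)] For smooth $\psi$, the solution $v=v_{M,\psi}$ has a second order expansion at each boundary point $z$, with error at most $C\|\psi\|_{C^3}|x-z|^{2+\alpha}$. Its Hessian $N(z)$ satisfies $M+N(z)\in Z$ and $\|N\|_{C^\alpha}\le C\|\psi\|_{C^3}$.
\end{enumerate}

Comparing the expansions in (b) at nearby points shows that $N(z)e_i$, $i<n$, is the derivative of $Dv$ along the boundary in the direction $e_i$. Under uniform bounds in (a), locally uniform convergence implies convergence of normal derivatives. In particular
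\[
I(M,\psi)=\int\partial_nv_{M,\psi}(x',0)\,dx'
\]
is continuous on $Z\times C^\infty(\T^{n-1})$.

\begin{proof}[Proof of Proposition \ref{rigid}]
Consider the closed set
\[
\cA=\{M\in Z:I(M,\psi)=0\text{ for all smooth }\psi\}.
\]
The hypothesis extends to continuous data by comparison. Applied to $v_{0,\psi}(\cdot,t)$, it gives $\int v_{0,\psi}(\cdot,t)=\mu(\psi)=\int\psi$ for all $t$. Hence $0\in\cA$.

\emph{Step 1: if $M\in\cA$ and $\psi$ is smooth, the boundary Hessian $N$ of $v=v_{M,\psi}$ has mean zero.}

For $t>0$ the function $v(\cdot,t)$ is $C^{1,\alpha}$. Approximate it by smooth data in $C^{1,\alpha/2}$, and apply (a) to the differences of the solutions. This gives $\int\partial_nv(\cdot,t)=0$, so $\int v(\cdot,t)$ is independent of $t$. Integrating the expansion (b) gives $\int N_{nn}=0$. The other entries of $N$ are tangential derivatives of periodic functions.

\emph{Step 2: in the same situation, $M+N(z)\in\cA$ for every $z$.}

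Let $\chi,\varphi\in C^\infty(\T^{n-1})$. For $j\in\mathbb N$, let $v_j$ solve \eqref{vM} with data $\psi+j^{-2}\chi(x')\varphi(jx')$. Take boundary points $z_j\to z$ with $jz_j\to y_0$ in $\T^{n-1}$, and put
\[
W_j(y)=j^2(v_j-v)(z_j+y/j).
\]
These functions are uniformly bounded and satisfy both Pucci inequalities. Their boundary data are bounded in $C^2$. So a subsequence converges locally uniformly, up to the boundary, to a bounded $W$ with data $\chi(z)\varphi(y_0+y')$.

Let $l_j$ be the affine part of the expansion of $v$ at $z_j$. By (b),
\[
j^2(v_j-l_j)(z_j+y/j)\longrightarrow W(y)+\tfrac12N(z)y\cdot y .
\]
The functions on the left solve the equation in \eqref{vM}. Hence $\oF(M+N(z)+D^2W)=0$, and $W=v_{M+N(z),\chi(z)\varphi}(y_0+\cdot)$ by uniqueness. By (a), $\partial_nW_j(0)\to\partial_nW(0)$. Since the points $z_j$ were arbitrary,
\[
j\,\partial_n(v_j-v)(z,0)-J(z,jz)\to0\quad\text{uniformly in }z,
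\]
where $J(z,y')=\partial_nv_{M+N(z),\chi(z)\varphi}(y',0)$ is continuous and periodic in both variables.

The first term has mean zero because $M\in\cA$. Therefore
\[
0=\iint J(z,y')\,dy'\,dz=\int I(M+N(z),\chi(z)\varphi)\,dz .
\]
Let $\chi$ tend boundedly to the indicator of a cube. Since $I(\cdot,0)=0$, the continuous function $I(M+N(z),\varphi)$ has integral zero over every cube. So it vanishes identically.

\emph{Step 3: a nondegenerate family of Hessians.}

Fix $k\in\Z^{n-1}\setminus\{0\}$, regarded as a tangential vector. Constants may now depend on $k$. For $\zeta\in\R^2$ and $r\in\R$, put
\[
N(\zeta,r)=\zeta_1\,k\otimes k+\zeta_2(k\otimes e_n+e_n\otimes k)+r\,e_n\otimes e_n .
\]
For $M\in Z$, let $\gamma_M(\zeta)$ be the unique $r$ with $M+N(\zeta,r)\in Z$. By (F1) and (F2), $\gamma_M$ is Lipschitz, $\gamma_M(0)=0$, $|\gamma_M-\gamma_0|\le C|M|$, and $\gamma_0$ is positively homogeneous.

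Let $M'\in Z$, $\tau>0$, and $\psi=\tau\cos(2\pi k\cdot x')$. By uniqueness, $v_{M',\psi}$ is a function $v(s,t)$ of $s=k\cdot x'$ and $t=x_n$. Its boundary Hessian is $N(X(s),v_{tt}(s,0))$, where $X=(v_{ss},v_{st})(\cdot,0)$. We claim that, uniformly in $M'$ and in unit vectors $e\in\R^2$,
\begin{equation}\label{X}
\int_0^1X\,ds=0,\qquad|X|\le C\tau,\qquad\int_0^1|e\cdot X|\,ds\ge c\tau .
\end{equation}
The first two statements follow from periodicity and (b). For the third, note that $v/\tau$ lies between the solutions for $\cM^-$ and $\cM^+$ with data $\cos2\pi s$. Hopf's lemma for these two fixed functions gives $v_t(0,0)\le-c\tau$ and $v_t(\frac12,0)\ge c\tau$. Hence
\[
\int_0^{1/2}X\,ds=(0,b)\ \text{ with }b\ge2c\tau,\qquad\int_{-1/4}^{1/4}X\,ds=(-4\pi\tau,O(\tau)).
\]
These vectors have length $O(\tau)$, and their determinant is at least $c\tau^2$ in absolute value. This proves \eqref{X}.

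\emph{Step 4: linearity.}

Fix $M\in\cA$, and let $\mathcal B=\{\zeta:M+N(\zeta,\gamma_M(\zeta))\in\cA\}$. This set is closed and contains $0$. For $\zeta\in\mathcal B$, use Step 3 with $M'=M+N(\zeta,\gamma_M(\zeta))$. Steps 1 and 2 give
\begin{equation}\label{mart}
\zeta+X(s)\in\mathcal B\ \text{ for all }s,\qquad\int_0^1\gamma_M(\zeta+X(s))\,ds=\gamma_M(\zeta).
\end{equation}

Suppose that $\zeta_0\notin\mathcal B$, and let $\zeta$ be a nearest point of $\mathcal B$. Then $2(\zeta_0-\zeta)\cdot X\le|X|^2\le C\tau^2$. Since $X$ has mean zero, $\int|(\zeta_0-\zeta)\cdot X|\le C\tau^2$. For small $\tau$ this contradicts \eqref{X}. Thus $\mathcal B=\R^2$.

By \eqref{X}, the matrices $\tau^{-2}\int X\otimes X$ have eigenvalues in a fixed interval $[c,C]$. If $\gamma_M-\varphi$ has a local maximum at $\zeta$, then \eqref{mart} gives $\int\varphi(\zeta+X)\ge\varphi(\zeta)$ for small $\tau$. Expanding $\varphi$ and letting $\tau\to0$, and arguing likewise at minima, we obtain
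\begin{equation}\label{gam}
\cM^+_{c,C}(D^2\gamma_M)\ge0\ge\cM^-_{c,C}(D^2\gamma_M)\quad\text{in }\R^2
\end{equation}
in the viscosity sense.

Take $M=0$ first, and write $\gamma_0=\rho\,a(\vartheta)$ in polar coordinates. The Hessian of a test function $\rho\,b(\vartheta)$ has eigenvalues $0$ and $(b''+b)/\rho$. So \eqref{gam} implies that $a''+a=0$ in the viscosity sense, and hence classically. Thus $\gamma_0$ is linear.

For general $M\in\cA$, the function $\gamma_M-\gamma_0$ is bounded and satisfies \eqref{gam}. It is constant by the Liouville theorem that follows from the interior H\"older estimate, and it vanishes at $0$. So $\gamma_M=\gamma_0$.

We have shown that $\cA+V_k\subset\cA$ for the linear space $V_k=\{N(\zeta,\gamma_0(\zeta)):\zeta\in\R^2\}$. Hence $V=\sum_kV_k\subset\cA\subset Z$. The matrices $k\otimes k$ and $k\otimes e_n+e_n\otimes k$, together with $e_n\otimes e_n$, span $\cS$. So $V+\R\,e_n\otimes e_n=\cS$. Every line parallel to $e_n\otimes e_n$ meets $Z$ exactly once. Therefore $Z=V$, and this is a hyperplane.
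\end{proof}

\section{Proof of Theorem \ref{T4}}\label{s:last}

Let $B'_r$ denote balls in $\R^{n-1}$ centered at the origin. Fix a bounded $C^\infty$ convex domain $D_0\subset\{x_n>1\}$ which has $\overline{B'_1}\times\{1\}$ as a face, and whose other faces are single points.

\begin{lemma}\label{small}
Suppose that $\mu(\phi)>\int\phi$ for some $\phi\in C^\infty(\T^{n-1})$. Then there is a compact set $E\subset B_1'$ of Hausdorff dimension less than $n-1$ such that $E\times\{1\}$ is not $\oF$-null in $D_0$.
\end{lemma}

\begin{proof}
Adding a constant to $\phi$ and multiplying by a positive one, we may assume that $\int\phi<0<\mu(\phi)$ and $|\phi|\le1$. For an integer $R\ge4$, to be chosen large, put
\[
s_k(x')=\sum_{0\le i<k}\phi(R^ix'),\qquad\Pi_k=e^{-\kappa s_k}.
\]
With $d=R^{k-1}|x'-z'|$ we have
\begin{equation}\label{sk}
|s_k(x')-s_k(z')|\le\sum_{i\ge0}\min\{2,2^{-i}\|\nabla\phi\|_\infty d\}\le C_\phi\log(1+d),
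\end{equation}
where $C_\phi$ is independent of $R$ and $k$. Fix $0<\kappa\le\min\{1,\mu(\phi)/2,1/(2C_\phi)\}$. Then
\begin{equation}\label{Pi}
\Pi_k(x')\le\Pi_k(z')\big(1+R^{(k-1)/2}|x'-z'|^{1/2}\big).
\end{equation}

Write $P[\psi]=v_{0,\psi}$. Since $e^{-\kappa\phi}\le1-\kappa\phi+\kappa^2$, we have $\mu(-e^{-\kappa\phi})\ge-1+2c$ with $c=\kappa\mu(\phi)/4$. So there is $T>0$ with
\begin{equation}\label{gain}
P[-e^{-\kappa\phi}]\ge-(1-c)\quad\text{on }\{x_n\ge T\}.
\end{equation}
Set $A=4/c$, $L=8A$, and
\[
E_N=\Big\{\sum_{k=0}^N\Pi_k\le L\Big\},\qquad E_\infty=\bigcap_NE_N .
\]
These sets are closed and periodic.

\emph{Step 1: dimension.} Fix $\tau>0$ with $\int e^{\tau\phi}<1$. On each cube of the grid of side $R^{-k}$, the oscillation of $s_k$ is at most $C/R$ by \eqref{sk}, while $\phi(R^kx')$ runs through a full period. So for large $R$,
\[
\int e^{\tau s_{k+1}}\le\gamma\int e^{\tau s_k},\qquad\gamma=e^{C\tau/R}\int e^{\tau\phi}<1 .
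\]
On a cube of this grid that meets $E_\infty$ we have $s_k\ge-\kappa^{-1}\log L-C$. Hence a period cell contains at most $C(\gamma R^{n-1})^k$ such cubes, and $E_\infty$ has dimension less than $n-1$.

\emph{Step 2: one scale.} Put
\[
t_j=2TR^{-j},\qquad V_j=\sum_{0\le k<j}(1+2^{k-j})\Pi_k+A\Pi_j .
\]
We claim that for large $R$ and all $j\ge0$,
\begin{equation}\label{step}
P[-V_{j+1}](z',t_j-t_{j+1})\ge-V_j(z').
\end{equation}
Fix $z'$ and write $\pi_k=\Pi_k(z')$. By \eqref{Pi},
\[
V_{j+1}(x')\le\sum_{k\le j}(1+2^{k-j-1})\pi_k+A\pi_je^{-\kappa\phi(R^jx')}+B|x'-z'|^{1/2},
\]
where $B=2\sum_{k\le j}R^{(k-1)/2}\pi_k+3AR^{(j-1)/2}\pi_j$. Use the barrier \eqref{Psi}, centered at $(z',0)$, for the last term. Use \eqref{gain}, rescaled, for the middle term. Since $TR^{-j}\le t_j-t_{j+1}\le2TR^{-j}$, comparison gives
\[
-P[-V_{j+1}](z',t_j-t_{j+1})\le\sum_{k\le j}(1+2^{k-j-1})\pi_k+A(1-c)\pi_j+K_1BR^{-j/2},
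\]
with $K_1=(1+K_0)(2T)^{1/2}$. Take $R$ so large that $K_1R^{-1/2}\le\min\{1/4,c/6\}$. Then
\[
K_1BR^{-j/2}\le\sum_{k\le j}2^{k-j-1}\pi_k+\tfrac12cA\pi_j .
\]
The total coefficient of $\pi_k$ is therefore at most $1+2^{k-j}$ for $k<j$, and at most $2+A(1-c/2)=A$ for $k=j$. This proves \eqref{step}.

\emph{Step 3: the set is not null.} Let $v_N$ be the bounded solution for $\oF$ in $\{x_n>t_N\}$ with data $1-V_N/L$. Then $v_N\le1$, and these data are negative outside $E_N$. Downward induction using \eqref{step} gives $v_N(\cdot,t_j)\ge1-V_j/L$ for $j\le N$. In particular $v_N(0,t_0)\ge1-A/L=7/8$.

Choose $\varrho>t_0$ with $\varrho^{-1/2}\Psi(0,t_0)\le1/4$. The equation is invariant under translations and dilations. So we may replace $D_0$ by a copy whose flat face is centered at the origin and which contains $B_{2\varrho}\cap\R^n_+$. Let $E=E_\infty\cap\overline{B'_\varrho}$, and let $U=S_{\oF}[\varphi]$, where $\varphi\ge0$ is continuous and $\varphi\ge1$ on $E$.

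By compactness, $U\ge7/8$ on $(E_N\cap\overline{B'_\varrho})\times\{t_N\}$ for large $N$. Comparison in $B_\varrho\cap\{x_n>t_N\}$ gives
\[
v_N\le U+\tfrac18+\varrho^{-1/2}\Psi .
\]
Thus $U(0,t_0)\ge1/2$ for every such $\varphi$, and $\omega_E(0,t_0)\ge1/2$.
\end{proof}

\begin{prop}\label{baire}
Let $E\subset B'_1$ be compact, and suppose that $E\times\{1\}$ is not $\oF$-null in $D_0$. Then there is a bounded $C^\infty$ domain $D\supset D_0$ with the following properties. Its rational points consist of $(E\cup\partial B_1')\times\{1\}$ and a countable set. For $f=0$ and $g=\cos2\pi y_n$, the solutions of \eqref{P} do not converge at some point of $D$.
\end{prop}

\begin{proof}
For open $O\subset B'_1$, let $X(O)$ be the closure in $C^\infty(\R^{n-1})$ of the nonnegative functions in $C_c^\infty(O)$. This is a complete metric space. For $h\in X(O)$ consider the smooth domain
\[
D_h=D_0\cup\{|x'|<1,\ 1-h(x')<x_n\le1\},
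\]
and let $u_\e^h$ be the solution in $D_h$.

Let $Y(O)$ be the set of $h\in X(O)$ for which every $q\in\mathbb Q^{n-1}$ is a regular value of $\nabla h|_O$. This set is residual. Indeed, fix $q$ and a compact subset of $O$. The condition that $D^2h$ be invertible where $\nabla h=q$ on this subset is open. It is also dense: add $\chi(x')(\delta+p\cdot x')$ to $h$, where $0\le\chi\in C_c^\infty(O)$ equals $1$ near the subset, $|p|<\delta$, and $q-p$ is a regular value of $\nabla h$. Such $p$ exist by Sard's theorem. For $h\in Y(O)$, the rational points of $\partial D_h$ consist of $(\overline{B'_1}\setminus O)\times\{1\}$ and a countable set.

Now take $O=B'_1\setminus E$. Let $\omega$ be the function $\omega_{E\times\{1\}}$ for $\oF$ in $D_0$, and let $c_0$ be as in Lemma \ref{cos}. By \eqref{01}, there is $x_*\in D_0$ with $2\omega(x_*)-1>1-c_0/3$. Define
\begin{align*}
\mathcal U_j^+&=\{h\in X(O):u^h_\e(x_*)>1-c_0/3\text{ for some }\e<1/j\},\\
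\mathcal U_j^-&=\{h\in X(O):u^h_\e(x_*)<1-2c_0/3\text{ for some }\e<1/j\}.
\end{align*}
For fixed $\e$, the value $u_\e^h(x_*)$ depends continuously on $h$, by Lemma \ref{growth}, stability and uniqueness. So these sets are open. To see that they are dense, let $0\le h\in C_c^\infty(O)$.

Let $u_0$ be a limit of $u_\e^h$ along $\e=1/i$, $i\in\mathbb N$. The boundary is flat near $E\times\{1\}$, so $u_0=1$ there by Corollary \ref{bv}(2). Also $u_0\ge-1$. Hence $u_0\ge2\omega-1$ in $D_0$, and $h\in\mathcal U_j^+$.

Next choose a finite union $K$ of closed balls with $E\subset K\subset B'_1\setminus\operatorname{supp}h$. Take $h'\in Y(B_1'\setminus K)\subset X(O)$ arbitrarily close to $h$. Let $u_0$ be a limit of $u_\e^{h'}$ along $\e=1/(i+\frac12)$. By Corollary \ref{bv} and Lemma \ref{cos}, $u_0=-1$ on $(\operatorname{int}K)\times\{1\}$, and $u_0\le1-c_0$ at every boundary point with $\nu\ne\pm e_n$. The remaining boundary points lie in the union of $(\partial K\cup\partial B'_1)\times\{1\}$ and a countable set, which is $\cM^+$-null. By Lemma \ref{comp}, $u_0\le1-c_0$ in $D_{h'}$. So $h'\in\mathcal U_j^-$.

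By Baire's theorem, some $h\in Y(O)$ belongs to all the sets $\mathcal U_j^\pm$. The domain $D=D_h$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(1) If $Z$ is a hyperplane, then by (F1) there is a positive definite matrix $A$ such that $\oF(M)$ and $G(M)=\tr(AM)$ always have the same sign. Thus $G$ dominates $\oF$, and the two operators have the same null sets. In a Lipschitz domain, harmonic measure and surface measure are mutually absolutely continuous \cite{D}. After a linear change of variables, this shows that a compact set is $G$-null exactly when it has zero surface measure. The assertion follows from Theorem \ref{T1} and Lemmas \ref{union} and \ref{nec}.

(2) By Proposition \ref{rigid}, there is a smooth periodic $\phi$ with $\mu(\phi)\ne\int\phi$. Replacing $F(M,y)$ by $-F(-M,y)$ changes the signs of solutions and data, so we may assume that $\mu(\phi)>\int\phi$. Apply Proposition \ref{baire} to the set $E$ of Lemma \ref{small}. The rational points of the resulting domain have Hausdorff dimension $\max\{\dim_HE,\,n-2\}<n-1$, and $u_\e$ does not converge.
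\end{proof}

\end{document}
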